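\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\operatorname{Br}}

\begin{document}

\title[Four-cycles and braid monodromy]{Four-cycles and the braid monodromy of bidouble covers of the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Wajnryb proved that the stable equivalence class of the braid monodromy factorization of an abc-surface determines $b$ and the unordered pair $\{a,c\}$. We give a short proof in which neither the factorization nor its monodromy group is computed.

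The roots of a quartic polynomial, together with one of Artin's exceptional homomorphisms $B_4\to\gS_4$, assign a $4$-cycle to each meridian of the branch curve. At a node the two $4$-cycles are either equal or inverse. Counting the nodes of each kind yields the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f,g$ be forms of bidegrees $(2a,2b)$, $(2c,2d)$ on $Q:=\PP^1\times\PP^1$, with $a,b,c,d\geq3$, whose zero curves $C$ and $D$ are smooth and transversal. The equations
\[
z^2=f,\qquad w^2=g
\]
define a bidouble cover of $Q$ of type $(a,b,c,d)$, which is called an abc-surface if $d=b$.

These covers were introduced by Catanese \cite{cat} to study moduli spaces of surfaces of general type. Catanese and Wajnryb \cite{cw} showed that abc-surfaces with given $b$ and $a+c$ are diffeomorphic, although they need not be deformation equivalent. The diffeomorphism comes from an equivalence of factorizations in the mapping class group.

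A finer factorization is obtained from a small perturbation
\begin{equation}\label{cover}
z^2=f+w\Phi,\qquad w^2=g+z\Psi .
\end{equation}
This is a generic covering of degree $4$, and the first projection of its branch curve $\De\subset Q$ gives a factorization in the braid group of the sphere. Following Auroux and Katzarkov \cite{ak}, one considers it up to Hurwitz moves, conjugation, and creation or cancellation of admissible pairs of nodes. This relation is called m-equivalence, or stable equivalence. Our aim is a new proof of the Main Theorem of Catanese, L\"onne and Wajnryb \cite{clw}.

\begin{teo}\label{main}
If an abc-surface and an $a'b'c'$-surface have stably equivalent braid monodromy factorizations, then $b=b'$ and $\{a,c\}=\{a',c'\}$.
\end{teo}

The statement in \cite{clw} allows the further exception $a=c=b'$, $a'=c'=b$, which exchanges the rulings of $Q$. It is not needed, since the factorizations refer to the first projection. We deduce Theorem \ref{main} from a statement valid for all types.

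\begin{teo}\label{general}
For a bidouble cover of type $(a,b,c,d)$, the stable equivalence class of the braid monodromy factorization determines $b+d$ and the unordered pair of integers
\[
\nu_C:=8ab-2(ad+bc),\qquad \nu_D:=8cd-2(ad+bc).
\]
\end{teo}

These integers count, with signs, the nodes of $\De$ on $C$ and on $D$. The idea of counting the two kinds separately is due to \cite{clw}, and the difficulty is to show that stable equivalence cannot mix them. In \cite{clw} the entire factorization is determined, by degenerating $C\cup D$ and analysing the regenerated nodes through centralizers and Hurwitz moves in $B_4$. This yields generators of the monodromy group. The two kinds of nodes are then separated by a quadratic form on the mod $2$ homology of a triple cover, whose invariance is checked on the generators. The survey \cite{clw2} presents the factorization again and gives a second proof of non-equivalence.

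Our method needs no generators. Eliminating $w$ from \eqref{cover} gives a quartic in $z$, whose roots trace out braids on four strands wherever $\Phi\neq0$. We map these braids to $\gS_4$ by a homomorphism sending $\s_1$ and $\s_3$ to inverse $4$-cycles. The result is a representation of $\pi_1(Q\setminus\De)$, so it is automatically invariant under the monodromy. It separates the two kinds of nodes because it kills $\s_1\s_3$ but not the half twist on all four strands.

The quartic and its discriminant, as well as the use of the quotient $\gS_4\to\gS_3$, come from \cite{cw2,clw}. Lifting a covering monodromy to the braid group by following the roots of a polynomial is an idea of Moishezon \cite{mo}. The homomorphism to $\gS_4$ was found by Artin \cite{artin}; up to conjugation it is $\nu_{4,2}$ in the list of \cite{lin}. That a representation survives the creation of nodes when the meridians involved have commuting images is the principle behind the stabilized fundamental group of \cite{adky}. All that we use of these ideas is proved below.

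Section 1 fixes the definitions and locates the nodes. Section 2 constructs the representation on the space of coefficients of \eqref{cover}, and Section 3 transfers it to $Q\setminus\De$. The count is carried out in Section 4.

\section{Nodes of perturbed bidouble covers}

First regard $f,g,\Phi,\Psi$ as complex numbers, and put
\begin{gather*}
P(z):=(z^2-f)^2-\Phi^2(g+\Psi z),\qquad \de:=\de_1f^2-\de_2\Phi^2,\\
\de_1:=g^2-f\Psi^2,\qquad \de_2:=g^3-\tfrac98fg\Psi^2+\tfrac{27}{256}\Phi^2\Psi^4 .
\end{gather*}
The discriminant of $z^4+pz^2+qz+r$ is $16r(p^2-4r)^2+4pq^2(36r-p^2)-27q^4$. Hence the discriminant of $P$ is $256\,\Phi^4\de$.

\begin{lem}\label{algebra}
The system \eqref{cover} has four distinct solutions if and only if $\de\neq0$. If it has two double solutions, then $f=\Phi=0$ or $g=\Psi=0$.
\end{lem}

\begin{proof}
If $\Phi\neq0$, then $w=(z^2-f)/\Phi$, and the solutions correspond, with multiplicities, to the roots of $P$. If $\Phi=0$, they are given by $z=\pm\sqrt f$, $w^2=g\pm\Psi\sqrt f$, and $\de=f^2(g^2-f\Psi^2)$. This proves the first claim.

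Suppose there are two double solutions. If $\Phi\ne0$, then $P$ is a square. Its coefficients of $z^3$ and $z^2$ force $P=(z^2-f)^2$, so $g=\Psi=0$. The case $\Psi\neq0$ is symmetric. If $\Phi=\Psi=0$, then $f^2g^2=\de=0$.
\end{proof}

We return to $Q$ and set $L_1:=\hol(a,b)$, $L_2:=\hol(c,d)$. From now on $\Phi=\eta\Phi_1$ and $\Psi=\eta\Psi_1$, where $\Phi_1,\Psi_1$ are fixed differentiable sections of $L_1^2\otimes L_2^{-1}$ and $L_2^2\otimes L_1^{-1}$, and $\eta>0$ is sufficiently small. Then \eqref{cover} defines a covering $Z\to Q$, with $Z\subset L_1\oplus L_2$, branched along $\De=\{\de=0\}$. The fibres $F_x$ of the first projection are called vertical lines. As in \cite{clw}, the factorization of the bidouble cover is defined by a perturbation in general position:
\begin{itemize}
\item[(A)] The zeros of $\Phi|_C$ are nondegenerate, and none lies on $D$ or is a point of vertical tangency of $C$. The symmetric condition holds for $\Psi|_D$.
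\item[(B)] The covering is generic and $\De$ is a braided curve. Thus $\De$ is smooth and transversal to the vertical lines, except at finitely many simple vertical tangencies, cusps, and nodes of either sign. The fibre of $Z$ over a node consists of two double points.
\end{itemize}
Our proof applies to every such perturbation.

Fix a vertical line $F_0$ which is transversal to $C$ and $D$ and avoids $C\cap D$ and the zeros of $\Phi|_C$ and $\Psi|_D$. Let $n:=\#(F_0\cap\De)$ and $\Pi:=\pi_1(F_0\setminus\De)$, and let $\theta:\Pi\to\gS_4$ be the monodromy of $Z$. Transporting the local monodromies of $\De$ to $F_0$ along a geometric system of paths gives the factorization $\sF$ in the spherical braid group $\br_n$. A tangency, a cusp and a node of sign $\eps$ contribute factors of the form $\s$, $\s^3$ and $\s^{2\eps}$ respectively, with $\s$ a half twist.

\begin{df}[{\cite{ak}, see also \cite[\S1.1]{ak2}}]
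A full twist $\s^2$, supported on a twice punctured disc, is {\bf admissible} if $\theta$ sends the two standard meridians in this disc to disjoint transpositions. {\bf Stable equivalence} is generated by Hurwitz moves, by simultaneous conjugation (which also transports $\theta$), and by creation or cancellation of adjacent factors $\s^{2},\s^{-2}$ with $\s^2$ admissible.
\end{df}

Remove from $C$ small open discs around $C\cap D$ and around its points of vertical tangency. The remainder $C^\circ$ is compact, and its interior contains $C\cap F_0$ and the zeros of $\Phi|_C$. It is connected, because $C$ is a smooth ample curve. Define $D^\circ$ in the same way.

For $k\in C^\circ\cup D^\circ$ let $W_k$ be the closed vertical disc with centre $k$ and a fixed small radius, and let $m_k:=\partial W_k$. We choose the radius, before choosing $\eta$, so that these discs are disjoint and $W_k\cap(C\cup D)=\{k\}$.

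\begin{prop}\label{nodes}
For small $\eta$ the following hold.
\begin{enumerate}
\item The section $\de$ has no zero on any $m_k$, and this remains so as $\eta$ decreases to $0$.
\item The zeros of $\de|_{F_0}$ are nondegenerate, and $n=4(b+d)$.
\item The nodes of $\De$ are the zeros of $\Phi|_C$ and of $\Psi|_D$. The local monodromy at a node is the positive or negative Dehn twist along $m_k$, for $k$ near the node.
\item The signed numbers of nodes on $C$ and on $D$ are $\nu_C$ and $\nu_D$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $g$ has no zero on the compact tube $\bigcup_{k\in C^\circ}W_k$. For small $\eta$ the same is true of $\de_1$ and $\de_2$. Locally over $C^\circ$ we can therefore write
\[
\de=\de_1\,(f-u\Phi)(f+u\Phi),\qquad u:=\sqrt{\de_2/\de_1}\neq0 .
\]
Both functions $f\pm u\Phi$ tend to $f$ in the $C^1$ topology as $\eta\to0$. So each has exactly one zero in each $W_k$, and this zero is nondegenerate and interior. Thus, inside the tube, $\De$ consists locally of two sheets close to $C$, which meet exactly where $f=\Phi=0$. The same holds along $D^\circ$. On the part of $F_0$ outside the discs, $\de$ is close to $f^2g^2$ and does not vanish. This proves (1) and (2). It also proves (3), since there are no other nodes by (B) and Lemma \ref{algebra}.

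The sheets are $C^1$-close to $C$, so their equations and the first projection orient them in the same way. Hence the sign of a node on $C$ is the sign of the real Jacobian of $(f-u\Phi,f+u\Phi)$. By a complex linear change this is the sign of the Jacobian of $(f,\Phi)$, which is the index of the zero of $\Phi|_C$. The indices add up to
\[
\deg\,(L_1^2\otimes L_2^{-1})|_C=2a(2b-d)+2b(2a-c)=\nu_C,
\]
and likewise for $D$.
\end{proof}

\section{The universal model}

Let $V\subset\gS_4$ be the Klein four-group. Each odd coset of $V$ consists of two disjoint transpositions and two mutually inverse $4$-cycles. For instance,
\begin{align*}
(12)V&=\{(12),(34),(1324),(1423)\},\\
(23)V&=\{(23),(14),(1243),(1342)\}.
\end{align*}
Let $B_4$ be the braid group of the plane on four strands. Artin's homomorphism $\kappa:B_4\to\gS_4$ is given by
\[
\kappa(\s_1)=(1324),\qquad \kappa(\s_2)=(1243),\qquad \kappa(\s_3)=(1423)=\kappa(\s_1)^{-1}.
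\]
It is well defined: $\s_1\s_2\s_1$ and $\s_2\s_1\s_2$ both go to $(13)$, while $\s_2\s_3\s_2$ and $\s_3\s_2\s_3$ both go to $(24)$. It is onto, since $(13)$ and $(1324)$ generate $\gS_4$. Modulo $V$ it agrees with the usual homomorphism $\s_i\mapsto(i\ i{+}1)$.

Consider the space of coefficients
\[
U:=\{(f,g,\Phi,\Psi)\in\C^4\mid\de\neq0\}.
\]
The solutions of \eqref{cover} form an unramified covering of $U$, with monodromy $\theta_U:\pi_1(U)\to\gS_4$. A meridian in $U$ is a small loop going once around $\{\de=0\}$ at a point where $d\de\neq0$. Loops are parametrized by $t\in[0,2\pi]$.

\begin{prop}\label{universal}
There is a surjective homomorphism $\rho:\pi_1(U)\to\gS_4$ such that
\begin{enumerate}
\item $\rho$ and $\theta_U$ agree modulo $V$;
\item $\rho$ sends meridians to $4$-cycles;
\item $\rho$ kills the loop $(1,e^{it},0,0)$ but not the loop $(e^{it},1,0,0)$.
\end{enumerate}
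\end{prop}

\begin{proof}
On $U':=U\cap\{\Phi\neq0\}$ the roots of $P$ are distinct. They define a homomorphism $\beta:\pi_1(U')\to B_4$, whose underlying permutations are given by $\theta_U$. We take $(1,1,\frac12,0)$ as base point; there the roots are real, and we number them in increasing order. The map $\beta$ is onto, because $P$ identifies the slice $U\cap\{\Phi=\frac12\}$ with the space of all monic quartics with distinct roots of sum zero.

For $\Psi=0$ we have $\de=g^2(f^2-g\Phi^2)$, and the roots are $\pm\sqrt{f\pm\Phi\sqrt g}$. This gives the braids of three loops:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|c}
\text{loop}&\text{roots}&\text{braid}\\ \hline
\lambda=(1,1,\tfrac12e^{it},0)&\pm\sqrt{1\pm\tfrac12e^{it}}&\s_1^2\s_3^2\\
\mu_D=(1,e^{it},\tfrac12,0)&\pm\sqrt{1\pm\tfrac12e^{it/2}}&\s_1\s_3\\
\mu_C=(e^{it},1,\tfrac12e^{it},0)&\pm e^{it/2}\sqrt{1\pm\tfrac12}&\tau
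\end{array}
\]
Here $\tau$ is the rigid rotation of the four points through the angle $\pi$, so that $\tau\s_1\tau^{-1}=\s_3$.

The hypersurface $U\setminus U'$ of $U$ is smooth and connected, and $\lambda$ bounds a disc in $U$ meeting it transversally in one point. Hence $\pi_1(U)$ is the quotient of $\pi_1(U')$ by the normal closure of $\lambda$. Since $\kappa(\s_1^2\s_3^2)=1$, the surjection $\kappa\circ\beta$ descends to a surjection $\rho$ on $\pi_1(U)$, and (1) holds.

As $\Phi$ does not divide $\de$, a meridian can be slid along $\{\de=0\}$ to a nearby point where $\Phi\neq0$. There the discriminant of $P$ vanishes simply, so the braid of the meridian is conjugate to $\s_1^{\pm1}$. This proves (2).

Shrinking $\Phi$ to $0$ deforms $\mu_D$ and $\mu_C$, inside $U$, into the two loops of (3). We have $\kappa(\s_1\s_3)=1$. On the other hand $\kappa(\tau)\neq1$, because it conjugates $\kappa(\s_1)$ to $\kappa(\s_3)\neq\kappa(\s_1)$.
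\end{proof}

\section{Proof of the colouring theorem}

Braids in $\br_n$ act on $F_0\setminus\De$ by mapping classes. Hence they act on conjugacy classes of homomorphisms $\Pi\to\gS_4$.

\begin{df}
A {\bf colouring} of $(\sF,\theta)$ is a homomorphism $\psi:\Pi\to\gS_4$ whose conjugacy class is fixed by all factors of $\sF$ and by all admissible full twists.
\end{df}

\begin{teo}\label{colouring}
There is a homomorphism $\psi_0:\pi_1(Q\setminus\De)\to\gS_4$ whose restriction to $\Pi$ is a colouring, and such that
\[
\psi_0(m_k)\neq1\ \text{ for }k\in C^\circ,\qquad \psi_0(m_k)=1\ \text{ for }k\in D^\circ .
\]
\end{teo}

\begin{proof}
Let $E\to Q\setminus\De$ be the $(\C^*)^2$-bundle of pairs of bases of $L_1$ and $L_2$. Expressing $f,g,\Phi,\Psi$ in these bases gives a map $e:E\to U$. It sends each fibre to an orbit of the action
\[
(s_1,s_2)\cdot(f,g,\Phi,\Psi)=(s_1^2f,\ s_2^2g,\ s_1^2s_2^{-1}\Phi,\ s_2^2s_1^{-1}\Psi)
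\]
of $(\C^*)^2$ on $U$. If $h$ is a loop in $(\C^*)^2$ based at $1$ and $\ell$ is a loop in $U$, the torus $(t,t')\mapsto h(t)\cdot\ell(t')$ shows that $h\cdot\ell(0)$ commutes with $\ell$. So $e_*$ maps the fundamental group of a fibre into the centre of $\pi_1(U)$. This centre is killed by $\rho$, since $\rho$ is onto and $\gS_4$ has trivial centre. Therefore $\rho\circ e_*$ descends to a homomorphism $\psi_0$ on $\pi_1(Q\setminus\De)$.

Trivialize $L_1,L_2$ over $W_k$, so that $m_k$ gives a loop in $U$. By Proposition \ref{nodes}(1), letting $\eta$ go to $0$ deforms it within $U$ into the loop $(f,g,0,0)$. The winding numbers of $(f,g)$ along $m_k$ are $(1,0)$ for $k\in C^\circ$ and $(0,1)$ for $k\in D^\circ$. The claim about $\psi_0(m_k)$ now follows from Proposition \ref{universal}(3).

The factors of $\sF$ fix the class of $\psi_0|_\Pi$, because $\psi_0$ is defined on all of $\pi_1(Q\setminus\De)$. It remains to treat an admissible full twist, with meridians $\omega_1,\omega_2$. The pullback of $Z$ to $E$ has monodromy $\theta_U\circ e_*$, so $\psi_0$ agrees with $\theta$ modulo $V$. The disjoint transpositions $\theta(\omega_1),\theta(\omega_2)$ lie in one coset of $V$, and hence so do $\psi_0(\omega_1),\psi_0(\omega_2)$. These are $4$-cycles, by Propositions \ref{nodes}(2) and \ref{universal}(2). So they are equal or inverse, and they commute. The full twist conjugates $\omega_1,\omega_2$ by their product and fixes the other members of a suitable geometric system of generators of $\Pi$. Thus it fixes $\psi_0|_\Pi$.
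\end{proof}

\section{Proof of the main theorem}

The square of a half twist $\s$ acts as the Dehn twist $T_\gamma$ along a curve $\gamma$ enclosing two punctures. For essential curves and nonzero exponents, $T_\gamma^j=T_{\gamma'}^{j'}$ implies that $j=j'$ and that $\gamma,\gamma'$ are isotopic \cite[\S3.3]{fm}. A factor $\s^j$, whose square acts as $T_\gamma^j$, therefore determines both $j$ and $\gamma$. In particular, each nodal factor $\s^{2\eps}$ has a well defined sign $\eps$ and curve $\gamma$.

Let $\nu$ be the sum of the signs of all nodal factors. For a colouring $\psi$, let $N(\psi)$ be the sum of the signs of those nodal factors whose curve is killed by $\psi$. Put
\[
I:=\bigl\{\,N(\psi)\,\bigl(\nu-N(\psi)\bigr)\ \bigm|\ \psi\text{ a colouring}\,\bigr\}.
\]

\begin{lem}\label{invariant}
The number $\nu$ and the set $I$ are invariants of stable equivalence.
\end{lem}

\begin{proof}
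A Hurwitz move preserves the group generated by the factors, and hence the set of colourings. It preserves the signs, and replaces at most one curve $\gamma$ by $h(\gamma)$, with $h$ in that group. A colouring kills $h(\gamma)$ if and only if it kills $\gamma$.

Creating or cancelling an admissible pair also preserves the set of colourings. The two factors involved have the same curve and opposite signs, so they contribute $0$ to $\nu$ and to each $N(\psi)$. Finally, a simultaneous conjugation transports colourings and curves together.
\end{proof}

\begin{lem}\label{values}
For the factorization of $\De$ we have $\nu=\nu_C+\nu_D$ and $I=\{0,\ \nu_C\nu_D\}$.
\end{lem}

\begin{proof}
The first equality follows from Proposition \ref{nodes}. Let $\psi$ be a colouring. Its class is fixed by the monodromy, so parallel transport gives a well defined class of homomorphisms $\pi_1(F_x\setminus\De)\to\gS_4$ for every noncritical line $F_x$.

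The circles $m_k$ vary continuously in $Q\setminus\De$, and $C^\circ$ stays connected when its finitely many points on critical lines are removed. So the transported classes kill either all or none of the remaining circles $m_k$, $k\in C^\circ$. By Proposition \ref{nodes}(3), either all or none of the nodes on $C$ are counted in $N(\psi)$. The same holds for $D$. Hence
\[
N(\psi)\in\{0,\ \nu_C,\ \nu_D,\ \nu_C+\nu_D\},
\]
and $I\subset\{0,\nu_C\nu_D\}$. Both values occur: the trivial homomorphism has $N=\nu$, and the colouring of Theorem \ref{colouring} has $N=\nu_D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
The number of strands is $4(b+d)$. By Lemmas \ref{invariant} and \ref{values}, the stable equivalence class also determines the sum and the product of $\nu_C$ and $\nu_D$, and hence their unordered pair. This proves Theorem \ref{general}.

If $d=b$, there are $8b$ strands, and $\nu_C=2b(3a-c)$, $\nu_D=2b(3c-a)$. So the class determines $b$ and
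\[
\{a,c\}=\Bigl\{\frac{3\nu_C+\nu_D}{16b},\ \frac{\nu_C+3\nu_D}{16b}\Bigr\}.\qedhere
\]
\end{proof}

\begin{oss}
Theorem \ref{colouring} also gives the conjugacy theorem of \cite{clw}. The stabilized monodromy group, generated by the factors and the admissible full twists, fixes the class of $\psi_0|_\Pi$. Hence none of its elements conjugates the full twist of a node on $C$ to the full twist of a node on $D$.
\end{oss}

\begin{thebibliography}{ADKY}

\bibitem[Ar]{artin} E. Artin, \emph{Braids and permutations}, Ann. of Math. 48 (1947), 643--649.

\bibitem[ADKY]{adky} D. Auroux, S. K. Donaldson, L. Katzarkov, M. Yotov, \emph{Fundamental groups of complements of plane curves and symplectic invariants}, Topology 43 (2004), 1285--1318.

\bibitem[AK1]{ak} D. Auroux, L. Katzarkov, \emph{Branched coverings of $\C\PP^2$ and invariants of symplectic $4$-manifolds}, Invent. Math. 142 (2000), 631--673.

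\bibitem[AK2]{ak2} D. Auroux, L. Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. 4 (2008), 237--318; arXiv:math/0605001.

\bibitem[Ca]{cat} F. Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. 19 (1984), 483--515.

\bibitem[CLW1]{clw} F. Catanese, M. L\"onne, B. Wajnryb, \emph{Moduli spaces and braid monodromy types of bidouble covers of the quadric}, Geom. Topol. 15 (2011), 351--396; arXiv:0910.2142.

\bibitem[CLW2]{clw2} F. Catanese, M. L\"onne, B. Wajnryb, \emph{Moduli spaces of surfaces and monodromy invariants}, arXiv:1003.3871.

\bibitem[CW1]{cw} F. Catanese, B. Wajnryb, \emph{Diffeomorphism of simply connected algebraic surfaces}, J. Differential Geom. 76 (2007), 177--213.

\bibitem[CW2]{cw2} F. Catanese, B. Wajnryb, \emph{The $3$-cuspidal quartic and braid monodromy of degree $4$ coverings}, in: Projective varieties with unexpected properties, de Gruyter, Berlin, 2005, 113--130.

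\bibitem[FM]{fm} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Li]{lin} V. Lin, \emph{Configuration spaces of $\C$ and $\C\PP^1$: some analytic properties}, arXiv:math/0403120.

\bibitem[Mo]{mo} B. Moishezon, \emph{Stable branch curves and braid monodromies}, in: Algebraic geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 107--192.

\end{thebibliography}

\end{document}
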